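# Classification of N=2 superconformal nets with central charge c=3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpi, Hillier, Kawahigashi, Longo and Xu classified the N=2 superconformal nets with $c<3$. We classify those with $c=3$, the first value at which the N=2 super-Virasoro net is not rational. We assume neither rationality, nor finite index, nor any spectrum condition. The nets are the cyclic and circle orbifolds of supersymmetric lattice models in the plane, together with exactly two exceptional nets, whose R-charges fill $\frac13\mathbb Z$.

## 1. Introduction

Let $\mathcal A_c$ be the N=2 super-Virasoro net, generated by the stress tensor, a current $J$ and odd fields $G^\pm$. An *N=2 superconformal net* is a graded-local conformal net containing $\mathcal A_c$ as a covariant subnet, with the diffeomorphism representation provided by $\mathcal A_c$ [CHKLX, §3]. An *N=2 isomorphism* is an isomorphism of nets that is the identity on $\mathcal A_c$.

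### Previous results

The nets with $c<3$ were classified in [CHKLX, Theorem 6.1], and the result was transferred to vertex operator superalgebras (VOSAs) in [CGGH]. Both rest on the rationality of $\mathcal A_c$.

At $c=3$ the N=2 algebra has a continuum of irreducible unitary representations, and extensions of infinite index occur. Toroidal models and their orbifolds are familiar examples in physics [Du], and Fredenhagen and Restuccia described a $c\to3$ limit of the minimal models as a circle orbifold of free fields [FR]. To my knowledge no completeness theorem was known at $c=3$, even for rational nets.

The analogous threshold without supersymmetry is $c=1$. There Xu classified the local nets that satisfy a spectrum condition [Xu]; see also [Ca]. The recent vertex algebra classifications at $c=1$ [CGG, GR] assume either that condition or finiteness hypotheses such as strong rationality. The theorem below needs no such assumption.

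### The models

A *lattice* in a Euclidean space $\mathfrak h$ is a discrete subgroup, of any rank. For an integral lattice $\Lambda\subset\mathfrak h$, let $\mathcal V_\Lambda$ be the net of the lattice VOSA of $\Lambda$ tensored with the Heisenberg algebra of $\Lambda^\perp$. Its central charge is $\dim\mathfrak h$. Let $\mu_n$ be the group of $n$-th roots of unity, and let $\mu_\infty=\mathbb T$ be the circle group.

**The series.** Let $K\subset\mathbb C=\mathbb R^2$ be an integral lattice. The graded tensor product $\mathcal T_K$ of $\mathcal V_K$ with one complex free fermion carries the usual free-field N=2 structure with $c=3$. If $\mu_nK=K$, the rotations in $\mu_n$ lift to an action by N=2 automorphisms, unique up to conjugacy (Lemma 4.2). Put
$$\mathcal T(K,n)=\mathcal T_K^{\mu_n}.$$
Up to rotation of $K$, the possible pairs are as follows, with $k$ a positive integer.

| $K$ | $n$ |
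|---|---|
| $0$ | $1,2,3,\dots,\infty$ |
| any integral lattice of rank 1 or 2 | $1,2$ |
| $\sqrt k\,\mathbb Z^2$ | $4$ |
| $\sqrt k\,A_2$ | $3,6$ |

**The exceptional nets.** Let $\Lambda_0\subset\mathbb R^3$ have a basis $\alpha_1,\alpha_2,\alpha_3$ with $\langle\alpha_i,\alpha_j\rangle=3\delta_{ij}$. The net $\mathcal D=\mathcal V_{\Lambda_0}$ is the graded tensor cube of the $c=1$ N=2 model [Kac, §5.9]. It has the diagonal N=2 structure
$$J=\tfrac13(\alpha_1+\alpha_2+\alpha_3),\qquad G^\pm=\sqrt{2/3}\,\textstyle\sum_i e^{\pm\alpha_i}.$$
Put
$$\mathcal E=\mathcal V_{\Lambda_1}\supset\mathcal D,\qquad \Lambda_1=\Lambda_0+\mathbb Z\,\tfrac13(\alpha_1+\alpha_2-\alpha_3)\cong A_2\oplus\mathbb Z .$$
The net $\mathcal E$ has a unique N=2 automorphism of order two (Lemma 4.3). Let $\mathcal E^+$ be its fixed-point net.

### The new result

**Main Theorem.** *Every N=2 superconformal net $\mathcal B$ with $c=3$ is N=2 isomorphic to some $\mathcal T(K,n)$, to $\mathcal E$, or to $\mathcal E^+$. More precisely:*

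1. *The spectrum of $J_0$ on the vacuum space of $\mathcal B$ is $\mathbb Z$ or $\frac13\mathbb Z$.*
2. *If it is $\mathbb Z$, then $\mathcal B\cong\mathcal T(K,n)$. Moreover, $\mathcal T(K,n)\cong\mathcal T(K',n')$ if and only if $n=n'$ and $K'$ is a rotation of $K$.*
3. *If it is $\frac13\mathbb Z$, then $\mathcal B$ is isomorphic to exactly one of $\mathcal E$ and $\mathcal E^+$.*

This extends the classification of [CHKLX] from $c<3$ to $c\le3$. The proof does not use the case $c<3$.

At $c=3$ the field that implements one unit of spectral flow is a free fermion. If the charges are integers, it can be adjoined to an arbitrary $\mathcal B$ (§5). The enlarged net contains three currents that exhaust the central charge, so it is a lattice net (§§3, 6). A fractional charge produces an invertible twisted sector of this lattice net, which leaves only four lattices (§7). Three of these are excluded because 6 is not a sum of two squares modulo 8.

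Extending by spectral flow is a classical idea in physics [Od], and adjoining charged fields was used at $c=1$ in [Ca, Xu].

## 2. Standard facts

A *net* is an irreducible graded-local Möbius covariant net on $S^1$, as in axioms (A)–(E) of [CHKLX, Definition 2.1]. Subnets are Möbius covariant. We use the following notation:

- $H,\Omega,\omega$ are the vacuum space, vector and state.
- $U$ is the representation of the universal cover Möb of $\mathrm{PSL}(2,\mathbb R)$.
- $\Gamma=e^{2\pi iL_0}$ is the grading, and $\gamma=\operatorname{Ad}\Gamma$.
- For a subnet $\mathcal X$, the von Neumann algebra that it generates on $H$ is $\mathcal X(S^1)$.

We use the angle $\theta$ as coordinate. An interval is *bounded* if its closure lies in $(-\pi,\pi)$. We write $\mathcal B_{\rm loc}$ for the union of the $\mathcal B(I)$ over bounded $I$.

**(F1) General properties** [CKL, CGH]. Nets satisfy the Reeh–Schlieder and Bisognano–Wichmann theorems, twisted Haag duality, additivity and outer regularity. Their local algebras are type III factors. For a subnet $\mathcal X\subset\mathcal B$ there are $\omega$-preserving conditional expectations $\mathcal B(I)\to\mathcal X(I)$, so $\mathcal X$ is determined by its cyclic subspace. In a positive energy representation of Möb, every eigenvector of a dilation subgroup is Möb-invariant.

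We will use the following criterion. Suppose that an $\omega$-preserving $*$-isomorphism between subalgebras of $\mathcal B_{\rm loc}$ and $\mathcal C_{\rm loc}$ maps a generating set of $\mathcal B(I)$ onto one of $\mathcal C(I)$, for each bounded $I$. Then it extends to an isomorphism of nets. Indeed, the GNS unitary intertwines the modular groups of bounded intervals, and these generate Möb.

**(F2) Gauge groups.** Let $G$ be a compact abelian group of vacuum-preserving automorphisms of $\mathcal B$. For every character of $G$ and every $I$, some even or odd unitary of $\mathcal B(I)$ transforms by that character. Moreover,
$$\mathcal B^G(I)'\cap\mathcal B(I)=\mathbb C .$$

We recall why. Adjoin $\Gamma$ to $G$ for the first assertion. A nonzero spectral subspace contains a unitary, since the fixed-point algebra is a type III factor. The characters that occur therefore form a group, which separates the points of $G$. For the second assertion, the spectral subspaces of the relative commutant have dimension at most one and are dilation invariant, so (F1) applies.

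In particular, suppose $G=\mu_n$ and $u$ is a unitary with character $\zeta\mapsto\zeta$. Then $\mathcal B(I)=\bigoplus_{j=0}^{n-1}\mathcal B^G(I)u^j$ if $n<\infty$, and $\mathcal B(I)=\mathcal B^G(I)\rtimes_{\operatorname{Ad}u}\mathbb Z$ if $n=\infty$.

**(F3) Inner representations** [Kö]. Suppose a positive energy representation $U$ of Möb normalizes a von Neumann algebra $M$. There is a unique representation $U^M$ with values in $M$ that implements the same automorphisms of $M$. Both $U^M$ and $U(U^M)^*=U^{M'}$ have positive energy.

For $M=\mathcal X(S^1)$, write $L_0^{\mathcal X}$ for the rotation generator of $U^M$. Call $\mathcal X$ *full* if $U$ takes values in $\mathcal X(S^1)$. If mutually commuting subnets $\mathcal X_i$ generate a full subnet, uniqueness gives $L_0=\sum_i L_0^{\mathcal X_i}$.

**(F4) Currents** [BMT; PS, §9.5]. Let $\mathcal U\subset\mathcal B$ be a copy of the Heisenberg net of $\mathfrak h$. Its local Weyl operators combine, by a partition of unity, into a covariant system of even Weyl operators $W(f)$, $f\in C^\infty(S^1,\mathfrak h)$. For constant $x$, write $W(x)=e^{i\langle x,p\rangle}$.

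The space $H$ is the tensor product of the oscillator Fock space with a multiplicity space on which $p$ acts. The inner representation of $\mathcal U(S^1)$ is the Sugawara representation, so
$$L_0^{\mathcal U}=L_0^{\rm osc}+\tfrac12|p|^2. \tag{2.1}$$
Here $L_0^{\rm osc}$ has spectrum $\mathbb Z_{\ge0}$. An operator $b$ has *charge* $\lambda$ if $\operatorname{Ad}W(x)(b)=e^{i\langle x,\lambda\rangle}b$ for all constant $x$.

Let $h$ be a smooth $\mathfrak h$-valued function defined near $\bar I$. Define $\sigma_h=\operatorname{Ad}W(f)$ on $\mathcal B(I)$, where $f=h$ near $\bar I$. By locality this is independent of $f$, and by outer regularity it is an automorphism of $\mathcal B(I)$; compare [CHKLX, §4]. We have $\sigma_{h_1+h_2}=\sigma_{h_1}\sigma_{h_2}$ and
$$\sigma_h(W(f))=\exp\Big(\frac i{2\pi}\int\langle h',f\rangle\,d\theta\Big)W(f),\qquad \operatorname{Ad}U(g)\,\sigma_h=\sigma_{h\circ g^{-1}}\operatorname{Ad}U(g). \tag{2.2}$$

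A *step in $I$* is a smooth $s:\mathbb R\to\mathbb R$ with $s(\theta+2\pi)=s(\theta)+2\pi$, such that $e^{is}=1$ outside a compact subset of $I$. If $I$ is bounded, we call $s$ a *bounded step*. We then normalize it on $(-\pi,\pi)$ to be $0$ to the left of $I$ and $2\pi$ to the right.

If $s$ is a bounded step, then
$$\text{a unitary }v\in\mathcal B_{\rm loc}\text{ that implements }\sigma_{\lambda s}\text{ on }\mathcal U_{\rm loc}\text{ has charge }-\lambda. \tag{2.3}$$
To see this, choose a bounded $I$ with $v\in\mathcal B(I)$ and $s$ a step in $I$. Write a constant $x$ as $f_1+f_2$, with $f_1$ supported in a bounded interval and $f_2$ supported in $I'$. Then $v$ commutes with $W(f_2)$, and (2.2) gives $vW(x)v^*=e^{i\langle\lambda,x\rangle}W(x)$.

**(F5) Vertex superalgebras** [CGH]. Heisenberg and lattice VOSAs, their graded tensor products and their unitary subalgebras are strongly graded-local, and so define nets. Unitary subalgebras correspond bijectively to subnets. Unitary automorphisms correspond bijectively to automorphisms of the net, compatibly with fixed points. The simple unitary N=2 VOSA gives $\mathcal A_c$. We use these facts only for explicit lattice models.

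## 3. Recognizing lattice nets

The next lemma is a graded, higher rank form of the extension theorem of [BMT]; compare also [AGT]. We prove it because we cannot assume discreteness of the charges.

**Lemma 3.1.** *Let $\mathcal B$ be a net with a full Heisenberg subnet $\mathcal U$.*

(a) *The spectrum $\Lambda$ of $p$ is an integral lattice, and $\mathcal U$ is the charge zero subnet.*

(b) *For $\lambda\in\Lambda$ and a step $s$ in a bounded $I$, some unitary $u_{\lambda,s}\in\mathcal B(I)$ implements $\sigma_{\lambda s}$ on $\mathcal U_{\rm loc}$. Up to a phase it is the only such unitary in $\mathcal B_{\rm loc}$. In particular, $u_{\lambda,t}\in\mathbb T\,W(\lambda(t-s))u_{\lambda,s}$.*

(c) *The automorphisms of $\mathcal B$ that are trivial on $\mathcal U$ are the $\operatorname{Ad}W(x)$, $x\in\mathfrak h$.*

(d) *There is an isomorphism $\mathcal B\to\mathcal V_\Lambda$ that is the identity on $\mathcal U$. If $\mathcal U\subset\mathcal V_{\Lambda'}\subset\mathcal B$, it can be chosen to be the identity on $\mathcal V_{\Lambda'}$.*

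*Proof.* (a) The fixed points of the action $x\mapsto\operatorname{Ad}W(x)$ form a subnet, so the fixed-point algebra in $\mathcal B(I)$ is a factor. The Arveson spectrum of the action therefore equals its Connes spectrum and is a closed subgroup [Co, §2.2]. It equals $\Lambda$, since $\Omega$ is cyclic, separating and invariant.

By (2.1) and fullness, $\Gamma=e^{\pi i|p|^2}$. So $|\lambda|^2\in\mathbb Z$ on $\Lambda$, which is therefore discrete, and the action factors through a torus. By (F2) there are unitaries of every charge $\lambda\in\Lambda$, of parity $|\lambda|^2$ mod 2. Parity is additive, so $\Lambda$ is integral.

On the multiplicity space of $p=0$ we have $L_0=0$, so this multiplicity space is one-dimensional. By (F1), the charge zero subnet is $\mathcal U$.

(b) Let $H_\lambda$ be the eigenspaces of $p$, and take a unitary $v\in\mathcal B(I)$ of charge $-\lambda$. It maps $H_\lambda$ onto $H_0$ and normalizes $\mathcal U_{\rm loc}$. Since $\mathcal U_{\rm loc}$ is irreducible on $H_0$, it is irreducible on $H_\lambda$.

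Thus $H_\lambda$ is the Fock representation of charge $\lambda$. Hence there is a unitary $y:H_\lambda\to H_0$ with
$$yW(f)y^*=\exp\Big(\frac i{2\pi}\int\langle\lambda s',f\rangle\Big)W(f)|_{H_0}\qquad\text{for all }f.$$
On $H_0$, the unitary $yv^*$ commutes with $\mathcal U(I')$. By Haag duality it is the restriction of a unitary $a\in\mathcal U(I)$. Local algebras of $\mathcal U$ act faithfully on $H_0$, so $u_{\lambda,s}=av$ has the required property. Uniqueness follows from the trivial relative commutant in (F2).

(c) By (b), such an automorphism multiplies $u_{\lambda,s}$ by a phase. This phase is a character of $\Lambda$.

(d) Fix a basis $\lambda_1,\dots,\lambda_r$ of $\Lambda$, and steps $s,t$ in disjoint bounded intervals. Put $u_i=u_{\lambda_i,s}$. By (b) and graded locality, $u_i$ commutes with $W(\lambda_j(t-s))u_j$ up to the sign $(-1)^{|\lambda_i|^2|\lambda_j|^2}$. Together with (2.2), this gives $u_iu_j=c_{ij}u_ju_i$, where the scalar $c_{ij}$ depends only on $\lambda_i,\lambda_j,s,t$.

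Consider the $*$-algebra of finite sums
$$\sum_{k\in\mathbb Z^r}a_k\,u_1^{k_1}\cdots u_r^{k_r},\qquad a_k\in\mathcal U_{\rm loc}.$$
The coefficients are unique, and the vacuum expectation of such a sum is $\omega(a_0)$. So this algebra and its state depend only on $\Lambda$. By (b) it contains generators of every bounded local algebra, given by the same formulas for $\mathcal B$ and for $\mathcal V_\Lambda$. Now (F1) gives the isomorphism. Its restriction to $\mathcal V_{\Lambda'}$ can be corrected using (c). ∎

Applying (d) to a twisted embedding gives the following.

**Corollary 3.2.** *Let $\Lambda'\subset\Lambda$ be integral lattices. An automorphism of $\mathcal V_{\Lambda'}$ that acts on the currents by an isometry $R$ extends to an isomorphism $\mathcal V_\Lambda\to\mathcal V_{R\Lambda}$.*

## 4. The models

From now on $\mathcal A=\mathcal A_3$, so $[J_k,J_l]=k\delta_{k+l,0}$. For scalar functions, $W$ and $\sigma$ refer to the current $J$.

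Let $\mathfrak h=\mathbb C\oplus\mathbb R\mathbf e$ with $|\mathbf e|=1$, so that $\mathcal T_K=\mathcal V_{K\oplus\mathbb Z\mathbf e}$. Let $J$ be the current of $\mathbf e$, and let $\chi^\pm$ be the free fermion fields of charge $\pm\mathbf e$. Let $a^\pm=(a^1\pm ia^2)/\sqrt2$ be the complex currents of the plane. The standard N=2 structure is
$$G^\pm=\sqrt2\,a^\mp\chi^\pm .$$
It is fixed by the circle action on $\mathcal T_0$ given by
$$r_\zeta(a^\pm)=\zeta^{\mp1}a^\pm,\qquad r_\zeta(\chi^\pm)=\zeta^{\mp1}\chi^\pm .$$
This action rotates the plane by $\zeta$.

For a bounded step $s$, let $\psi_s=u_{\mathbf e,s}$ in the fermion net. It is odd and has $J_0$-charge $-1$. We have
$$\operatorname{Ad}\psi_s=\sigma_s\gamma\ \text{ on }(\mathcal T_K)_{\rm loc},\qquad \psi_t\in\mathbb T\,W(t-s)\psi_s,\qquad r_\zeta(\psi_s)=\zeta\psi_s. \tag{4.1}$$
The first identity holds on the current $J$ by definition, and on $\mathcal V_K$ by graded commutativity. It holds on $\psi_s$ because $\frac1{2\pi}\int s's=\pi$, so that $\sigma_s(\psi_s)=-\psi_s$. These elements generate.

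The next lemma is the chiral form of the circle orbifold of [FR].

**Lemma 4.1.** $\mathcal A=\mathcal T_0^{\mathbb T}$.

*Proof.* By (F5), it suffices to show that the vertex subalgebra $V$ generated by the N=2 fields contains every invariant vector. Let $Z$ be the shift of the fermion charge, and put
$$E_-(z)=\exp\sum_{k>0}J_{-k}z^k/k,\qquad E_+(z)=\exp\Big(-\sum_{k>0}J_kz^{-k}/k\Big).$$
Bosonization gives
$$E_-(z)^{\mp1}\,G^\pm(z)\,E_+(z)^{\mp1}z^{\mp J_0}=\sqrt2\,a^\mp(z)Z^{\pm1}.$$
On a finite energy vector, each coefficient on the left is a finite sum. So $V$ is stable under $a^-_kZ$, $a^+_kZ^{-1}$ and $J_k$ for all $k$.

The invariant subspace is spanned by monomials with $i$ creation modes of $a^-$, $j$ creation modes of $a^+$, and any creation modes of $J$, applied to $Z^{i-j}\Omega$. All of these lie in $V$. ∎

**Lemma 4.2.** *If $\mu_nK=K$, then $r|_{\mu_n}$ extends to an action on $\mathcal T_K$. Any two extensions are conjugate by an automorphism that is trivial on $\mathcal T_0$.*

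*Proof.* We may assume $K\ne0$ and $n>1$, so $n\in\{2,3,4,6\}$. Let $\zeta$ generate $\mu_n$. By Corollary 3.2, $r_\zeta$ has an extension $g$. By Lemma 3.1(c), the other extensions are $\operatorname{Ad}W(x)\circ g$ with $x\in\mathbb C$. These are all conjugate to $g$, because
$$\operatorname{Ad}W(y)\circ g\circ\operatorname{Ad}W(-y)=\operatorname{Ad}W((1-\zeta)y)\circ g .$$

It remains to show $g^n=1$. If $n=2$ and $\lambda\in K$, Lemma 3.1(b) gives $g(u_{\lambda,s})=\kappa u_{\lambda,s}^*$ with $|\kappa|=1$. Hence $g^2(u_{\lambda,s})=u_{\lambda,s}$, and $g^2=1$. If $n=4$ or $6$, apply this to $g^{n/2}$. If $n=3$, then $K$ is also $\mu_6$-invariant, and we restrict the action of $\mu_6$. ∎

Thus $\mathcal T(K,n)$ is a well-defined N=2 superconformal net, and $\mathcal A=\mathcal T(0,\infty)$.

In $\mathcal T_K$, the joint eigenvectors with $J_0=q$ and $L_0=q^2/2$ are the multiples of $Z^q\Omega$. The automorphism $r_\zeta$ acts on them by $\zeta^{-q}$. Consequently
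$$\mathcal T(K,n)\text{ has a nonzero vector with }J_0=q,\ L_0=q^2/2\iff q\in n\mathbb Z, \tag{4.2}$$
where $\infty\mathbb Z$ means $\{0\}$.

**Lemma 4.3.**

(a) *The N=2 automorphism group of $\mathcal D$ is the group $S_3$ of graded permutations of the factors.*

(b) *Exactly three integral lattices containing $\Lambda_0$ have a vector of non-integer $J_0$-charge. They form the $S_3$-orbit of $\Lambda_1$.*

(c) *The N=2 automorphism group of $\mathcal E$ is cyclic of order 6, and $e^{2\pi iJ_0}$ generates its subgroup of order 3.*

(d) *The nets $\mathcal E$ and $\mathcal E^+$ are not isomorphic, and $J_0$ has spectrum $\frac13\mathbb Z$ in both.*

*Proof.* (a) The weight one space of $\mathcal D$ is spanned by the three currents. So an N=2 automorphism induces an isometry of $\Lambda_0$ that fixes $\sum\alpha_i$. Such an isometry permutes the $\alpha_i$. After undoing this permutation, the automorphism is a character of $\Lambda_0$, by Lemma 3.1(c). The character is trivial because $G^+$ is fixed.

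(b) The dual lattice consists of the vectors $\frac13\sum x_i\alpha_i$ with $x\in\mathbb Z^3$. Their inner product is $\frac13\sum x_iy_i$ and their charge is $\frac13\sum x_i$. So proper integral overlattices correspond to nonzero totally isotropic subspaces of $\mathbb F_3^3$. These are the four lines spanned by $(1,1,1)$ and by the permutations of $(1,1,-1)$. Only the first gives integer charges throughout.

(c) An N=2 automorphism preserves the integer-charge subnet, which is $\mathcal D$. By (a) and Corollary 3.2, the image of the restriction map is the stabilizer $\{1,(12)\}$ of $\Lambda_1$. By Lemma 3.1(c), its kernel is the dual group of $\Lambda_1/\Lambda_0$, generated by the central element $e^{2\pi iJ_0}$. A central extension of $\mathbb Z_2$ by $\mathbb Z_3$ is cyclic.

(d) All characters of $\mathbb Z_6$ occur in $\mathcal E$ by (F2), which gives the spectrum of $J_0$ in $\mathcal E^+$. The $L_0$-eigenspaces of $\mathcal E$ are finite-dimensional, so a proper subnet has a different character. ∎

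## 5. Adjoining the spectral flow

Let $\mathcal Y\subset\mathcal A$ be the subnet generated by the stress tensor and $J$. Call a net $\mathcal B\supset\mathcal A$ *admissible* if $\mathcal Y$ is full in $\mathcal B$ and $J_0$ has pure point spectrum. Diffeomorphism covariance of $\mathcal B$ is not required.

Let $Q(\mathcal B)$ be the set of eigenvalues of $J_0$. Applying (F2) to the closure of $\{e^{itJ_0}\}$ shows that $Q(\mathcal B)$ is a subgroup of $\mathbb R$ containing $\mathbb Z$. A subnet of an admissible net is admissible if it contains $\mathcal A$.

**Lemma 5.1.** *Every N=2 superconformal net with $c=3$ is admissible.*

*Proof.* The cover of $\mathrm{Diff}(S^1)$ is generated by localized diffeomorphisms, and these are implemented in $\mathcal Y$. So $\mathcal Y$ is full.

The even subnet is a local conformal net. It has the split property [MTW], so its automorphism group is compact [DL]. Hence $J_0$ has pure point spectrum on the even subspace. An odd unitary of $\mathcal A(I)$ of charge 1 maps the even subspace onto the odd one, so the same holds there. ∎

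**Proposition 5.2.** *Let $\mathcal B$ be admissible, and let $m$ be a positive integer with $mQ(\mathcal B)\subset\mathbb Z$. There are an admissible net $\widehat{\mathcal B}\supset\mathcal B$, a closed subgroup $C\subset\mathbb T$, and an action $\delta$ of $C$ on $\widehat{\mathcal B}$, such that*
$$\widehat{\mathcal B}^{\,C}=\mathcal B,\qquad Q(\widehat{\mathcal B})=Q(\mathcal B).$$
*Moreover:*

(a) *For each step $s$ in $I$, the algebra $\widehat{\mathcal B}(I)$ is generated by $\mathcal B(I)$ and a unitary $\Psi_s$. These unitaries satisfy $\delta_\zeta(\Psi_s)=\zeta\Psi_s$ and $\operatorname{Ad}U(g)\Psi_s\in\mathbb T\,\Psi_{s\circ g^{-1}}$.*

(b) *For bounded steps, $\operatorname{Ad}\Psi_s=(\sigma_s\gamma)^m$ on $\mathcal B_{\rm loc}$, and $\Psi_t\in\mathbb T\,W(m(t-s))\Psi_s$.*

(c) *The vacuum space of $\widehat{\mathcal B}$ contains a nonzero vector with $J_0=-m$ and $L_0=m^2/2$.*

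*Proof.* **Step 1: the operators.** For $j\in m\mathbb Z$, put $\eta_j=\sigma_{j\theta}$ on $\mathcal B(I)$, using any branch of $\theta$ near $\bar I$. The branch is irrelevant because $e^{2\pi ijJ_0}=1$.

On $\widetilde H=\bigoplus_{j\in m\mathbb Z}H$ define
$$\pi=\bigoplus_j\eta_j,\qquad (S\xi)_j=\xi_{j+m},\qquad \Gamma_0=\bigoplus_j\Gamma,\qquad \widetilde\Gamma=\bigoplus_j(-1)^j\Gamma .$$
The Weyl operators of the current in the representation $\pi$ are $\widetilde W(f)=\bigoplus_je^{ijf_0}W(f)$, where $f_0$ is the mean of $f$. Their zero mode is $J_0+j$ on the $j$-th summand, so $\widetilde W(2\pi m)=1$.

For a step $s$, the function $s-\theta$ is periodic. Put
$$\Phi_s=\widetilde W(m(s-\theta))\,S\,\Gamma_0^m .$$
Since $\operatorname{Ad}S\circ\pi=\pi\circ\eta_m$, we obtain
$$\operatorname{Ad}\Phi_s\circ\pi=\pi\circ\sigma_{ms}\gamma^m,\qquad \Phi_t\in\mathbb T\,\widetilde W(m(t-s))\Phi_s, \tag{5.1}$$
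$$\Phi_s\widetilde W(f)\Phi_s^*=\exp\Big(\frac{im}{2\pi}\int s'f\Big)\widetilde W(f). \tag{5.2}$$

Let $\widetilde{\mathcal B}(I)$ be the von Neumann algebra generated by $\pi(\mathcal B(I))$ and $\Phi_s$, for a step $s$ in $I$. By (5.1), it does not depend on $s$.

**Step 2: graded locality.** With respect to $\widetilde\Gamma$, the map $\pi$ preserves parity and $\Phi_s$ has parity $m$. By (5.1), $\Phi_s$ graded-commutes with $\pi(\mathcal B(I'))$.

If $s,t$ are steps in disjoint intervals, then $\frac1{2\pi}\int s'(t-s)\in\pi+2\pi\mathbb Z$. So (5.1) and (5.2) give $\Phi_s\Phi_t=(-1)^m\Phi_t\Phi_s$. Thus $\widetilde{\mathcal B}$ is graded-local.

**Step 3: covariance and positive energy.** For $g\in$ Möb, let $c_g(\theta)=\theta-g^{-1}\theta$. This function is periodic, and $c_{gh}=c_g+c_h\circ g^{-1}$. So $g\mapsto W(jc_g)U(g)$ is a continuous projective representation. By Bargmann's theorem it lifts uniquely to a representation $U_j$. By (2.2),
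$$\operatorname{Ad}U_j(g)\circ\eta_j=\eta_j\circ\operatorname{Ad}U(g).$$

By (F3), write $U=U^JU^c$, where $U^J$ is the Sugawara representation of $J$ and $U^c$ commutes with the current. Then $U_j(U^c)^*$ is a representation inside the algebra of the current, and it implements the Möbius action on the shifted current $\eta_j(J)$. By uniqueness it is the Sugawara representation of the shifted current. The rotation generator of $U_j$ is therefore
$$\big(L_0-\tfrac12J_0^2\big)+\tfrac12(J_0+j)^2, \tag{5.3}$$
which is nonnegative by (F3) and (2.1).

Put $\widetilde U=\bigoplus_jU_j$. The operator $U_j(g)U_{j+m}(g)^*$ is a phase times $W(-mc_g)$. Hence
$$\operatorname{Ad}\widetilde U(g)(S)=d(g)\,\widetilde W(-mc_g)\,S,$$
where $d(g)=\bigoplus_jd_j(g)$ with $d_j(g)\in\mathbb T$. Apply this formula twice and use the cocycle identity for $c_g$. It follows that $d(gh)$ is a scalar multiple of $d(g)d(h)$. So each $d_j/d_0$ is a character of the perfect group Möb, and $d(g)$ is scalar.

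Therefore $\operatorname{Ad}\widetilde U(g)\Phi_s\in\mathbb T\,\Phi_{s\circ g^{-1}}$, and $\widetilde{\mathcal B}$ is covariant.

The vector $\widetilde\Omega=\Omega$ in the zeroth summand is invariant. It is cyclic, because $\Phi_s$ maps the $j$-th summand onto the $(j-m)$-th. The Reeh–Schlieder theorem does not need uniqueness of the vacuum, so $\widetilde\Omega$ is cyclic and separating for each $\widetilde{\mathcal B}(I)$.

The unitaries $\bigoplus_j\zeta^{-j/m}$ commute with $\widetilde U$. They define an action $\delta$ of $\mathbb T$ that fixes $\pi(\mathcal B)$ and satisfies $\delta_\zeta(\Phi_s)=\zeta\Phi_s$. Averaging finite sums $\sum_l\pi(b_l)\Phi_s^l$ shows that the fixed-point algebra in $\widetilde{\mathcal B}(I)$ is $\pi(\mathcal B(I))$.

**Step 4: making the vacuum unique.** Let $\mathcal Z\subset\widetilde{\mathcal B}(I)$ be the algebra of elements fixed by the dilations of $I$. By the mean ergodic theorem and (F1), $\mathcal Z\widetilde\Omega$ is dense in the space of Möb-invariant vectors.

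Let $z\in\mathcal Z$, and let $g$ be close to the identity. Then $z$ and $\operatorname{Ad}\widetilde U(g)z$ lie in a common local algebra and agree on $\widetilde\Omega$, so they are equal. Thus $\mathcal Z$ is pointwise Möb-invariant and lies in every local algebra. An odd element of $\mathcal Z$ anticommutes with its own adjoint, and so vanishes. By locality, $\mathcal Z$ commutes with all of $\widetilde{\mathcal B}$.

Since $\mathcal B(I)$ is a factor, $\delta$ acts ergodically on $\mathcal Z$. Hence each nonzero spectral subspace of $\mathcal Z$ is spanned by a unitary, and the characters that occur form a subgroup $k\mathbb Z$ with $k\ge0$. We choose $C$ and a unitary $w\in\mathcal Z$ as follows.

- If $k=0$, put $C=\mathbb T$ and $w=1$.
- If $k>0$, put $C=\mu_k$. Take a unitary $z\in\mathcal Z$ of character $\zeta^k$, and by Borel calculus a unitary $w\in\mathcal Z$ with $w^k=z^{-1}$.

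In both cases $C$ fixes $\mathcal Z$ pointwise, and hence fixes every Möb-invariant vector.

Put $\Psi_s=w\Phi_s$, and let $\widehat{\mathcal B}(I)$ be generated by $\pi(\mathcal B(I))$ and $\Psi_s$. This family is again covariant and graded-local, and it satisfies (a) and (b). If $k>0$, then $\Psi_s^k=z^{-1}\Phi_s^k$ is $\mathbb T$-invariant and so lies in $\pi(\mathcal B(I))$. In both cases, averaging gives $\widehat{\mathcal B}(I)^C=\pi(\mathcal B(I))$.

Restrict $\widehat{\mathcal B}$ to its cyclic subspace $\widehat H$. The $C$-fixed part of $\widehat H$ is the closure of $\pi(\mathcal B(I))\widetilde\Omega$, which is the zeroth summand $H$. All Möb-invariant vectors of $\widehat H$ lie there, so they are multiples of $\widetilde\Omega$. Thus $\widehat{\mathcal B}$ is a net.

**Step 5: the remaining assertions.** Consider the inner representation (F3) for the algebra generated by $\pi(\mathcal Y)$ on $\widetilde H$. On the $j$-th summand it takes values in $\mathcal Y(S^1)$, because $\eta_j(\mathcal Y(I))=\mathcal Y(I)$. The representation $U_j$ also takes values in $\mathcal Y(S^1)$ and implements the same automorphisms. So the two coincide, and $\mathcal Y$ is full in $\widehat{\mathcal B}$.

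The zero mode $\bigoplus_j(J_0+j)$ has pure point spectrum, with eigenvalues $Q(\mathcal B)$. So $\widehat{\mathcal B}$ is admissible and $Q(\widehat{\mathcal B})=Q(\mathcal B)$.

Finally, $\widehat H$ contains $\widetilde W(m(s-\theta))^*\Psi_s\widetilde\Omega=wS\widetilde\Omega$. The vector $S\widetilde\Omega$ is $\Omega$ in the summand $j=-m$, and $w$ commutes with $\widetilde W$ and $\widetilde U$. So (5.3) gives (c). ∎

## 6. Integer charges

**Theorem 6.1.** *An admissible net $\mathcal B$ with $Q(\mathcal B)=\mathbb Z$ is N=2 isomorphic to some $\mathcal T(K,n)$.*

*Proof.* Apply Proposition 5.2 with $m=1$. We first show that the subnet of $\widehat{\mathcal B}$ generated by $\mathcal A$ and the $\Psi_s$ is a copy of $\mathcal T_0$.

Fix a step $s$ in a bounded interval $I$. By (4.1) and Proposition 5.2(b), $\psi_s$ and $\Psi_s$ implement the same automorphism of $\mathcal A_{\rm loc}$. Hence
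$$\sum_la_l\psi_s^l\longmapsto\sum_la_l\Psi_s^l\qquad(a_l\in\mathcal A_{\rm loc}) \tag{6.1}$$
is a $*$-homomorphism. It is well defined because the action $r$ determines the coefficients $a_l$.

Let $\varepsilon:\widehat{\mathcal B}(I)\to\mathcal A(I)$ be the vacuum-preserving expectation. The element $\varepsilon(\Psi_s^l)$ has the same intertwining property for $\mathcal A(I)$ as $\psi_s^l$. By Lemma 4.1 and (F2),
$$\psi_s^{-l}\,\varepsilon(\Psi_s^l)\in\mathcal A(I)'\cap\mathcal T_0(I)=\mathbb C .$$
This element has character $\zeta^{-l}$ under $r$, so it vanishes if $l\neq0$.

Since $I$ can be enlarged at will, (6.1) preserves the vacuum state, and in particular is injective. It sends each $\psi_t$ to a phase times $\Psi_t$. By (F1) it identifies $\mathcal T_0$ with a subnet of $\widehat{\mathcal B}$. This identification is the identity on $\mathcal A$ and turns $r_\zeta$ into $\delta_\zeta$ for $\zeta\in C$.

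The rank three Heisenberg subnet of $\mathcal T_0$ contains $\mathcal Y$, so it is full in $\widehat{\mathcal B}$. Lemma 3.1 gives $\widehat{\mathcal B}\cong\mathcal V_\Lambda$, by an isomorphism that is the identity on $\mathcal T_0$. The integral lattice $\Lambda$ contains the unit vector $\mathbf e$. Hence $\Lambda=K\oplus\mathbb Z\mathbf e$ with $K\subset\mathbb C$, and $\widehat{\mathcal B}\cong\mathcal T_K$.

Write $C=\mu_n$. The action $\delta$ extends $r|_{\mu_n}$, so $\mu_nK=K$. By Lemma 4.2, $\mathcal B=\widehat{\mathcal B}^{\,C}\cong\mathcal T(K,n)$. ∎

**Proposition 6.2.** *The nets $\mathcal T(K,n)$ and $\mathcal T(K',n')$ are N=2 isomorphic if and only if $n=n'$ and $K'=\kappa K$ for some $\kappa\in\mathbb T$.*

*Proof.* Sufficiency follows from Corollary 3.2, applied to $r_\kappa$, and Lemma 4.2.

Conversely, let $\varphi$ be an N=2 isomorphism. Then $n=n'$ by (4.2). If $n=\infty$, both lattices vanish, so suppose $n<\infty$.

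The map $\varphi$ commutes with $\sigma_s\gamma$. So $\varphi(\psi_s^n)$ and $\psi_s^n$ implement the same automorphism of a factor, and $\varphi(\psi_s^n)=\kappa^n\psi_s^n$ for some $\kappa\in\mathbb T$. By (F1) and (F2), the formula
$$\sum_{l=0}^{n-1}b_l\psi_s^l\longmapsto\sum_{l=0}^{n-1}\varphi(b_l)\kappa^l\psi_s^l$$
defines an isomorphism $\mathcal T_K\to\mathcal T_{K'}$. It restricts to $r_\kappa$ on $\mathcal T_0$. Comparing the spectra of $p$ gives $K'=\kappa K$. ∎

**Corollary 6.3.** *There is an N=2 isomorphism $\mathcal D\cong\mathcal T(A_2,3)$.*

*Proof.* By Theorem 6.1, $\mathcal D\cong\mathcal T(K,n)$ for some pair. The vectors of $\mathcal D$ with $L_0=J_0^2/2$ are spanned by the lattice vectors parallel to $\alpha_1+\alpha_2+\alpha_3$. Their charges fill $3\mathbb Z$, so $n=3$ by (4.2).

Hence $K=0$ or $K=\sqrt k\,A_2$. The weight one space of $\mathcal T(K,3)$ then has dimension $1+\frac13\#\{\lambda\in K:|\lambda|^2=2\}$. For $\mathcal D$ this dimension is 3, so $K=A_2$. ∎

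## 7. Fractional charges

For admissible $\mathcal B$, let $\mathcal B_0$ be the fixed-point subnet of $e^{2\pi iJ_0}$. By Theorem 6.1 we may identify $\mathcal B_0$ with some $\mathcal T(K,n)\subset\mathcal T_K$. Put
$$K^*=\{x\in\mathbb C:\langle x,K\rangle\subset\mathbb Z\}.$$
This group is discrete only if $K$ has rank two.

The next proof is an elementary instance of the crossed braiding of twisted sectors [Mü].

**Proposition 7.1.** *Let $q\in Q(\mathcal B)$ and $\zeta=e^{2\pi iq}$. Then $\zeta\in\mu_n$ and $(1-\zeta)K^*\subset K$.*

*Proof.* Fix a bounded interval $I_0$ and a homogeneous unitary $u\in\mathcal B(I_0)$ of charge $q$. We may assume that $u$ is even. Otherwise we multiply it by an odd unitary of $\mathcal A(I_0)$ of charge 1, which does not change $\zeta$.

Then $\tau=\operatorname{Ad}u$ preserves $\mathcal B_0(I)$ for $I\supset I_0$, and is trivial on $\mathcal B_0(I)$ for $I$ disjoint from $I_0$.

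**Extending $\tau$ to $\mathcal T_K$.** Let $s$ be a step in a bounded interval to the left of $I_0$. Since $s=2\pi$ on $I_0$, we have $\sigma_s\gamma(u)=\zeta u$. So $\tau$ commutes with $\sigma_s\gamma=\operatorname{Ad}\psi_s$ on $(\mathcal B_0)_{\rm loc}$. If $n<\infty$, then $\tau$ also fixes $\psi_s^n$, by locality.

By the description at the end of (F2), $\tau$ extends to a locally normal automorphism $\beta$ of $(\mathcal T_K)_{\rm loc}$ with $\beta(\psi_s)=\psi_s$.

Recall that $\psi_t\in\mathbb T\,W(t-s)\psi_s$. If $t$ is a step to the left of $I_0$, then $t-s=0$ on $I_0$, and $\beta(\psi_t)=\psi_t$. If $t$ is a step to the right of $I_0$, then $t-s=-2\pi$ on $I_0$. In that case $uW(t-s)u^*=\zeta W(t-s)$, and so $\beta(\psi_t)=\zeta\psi_t$. For finite $n$, locality also gives $\tau(\psi_t^n)=\psi_t^n$. Hence $\zeta\in\mu_n$.

Let $g$ be the action of $\zeta$ on $\mathcal T_K$. We have shown the following for bounded $I$:

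- $\beta=\mathrm{id}$ on $\mathcal T_K(I)$ if $I$ lies to the left of $I_0$;
- $\beta=g$ on $\mathcal T_K(I)$ if $I$ lies to the right of $I_0$;
- $\beta(\mathcal T_K(I))=\mathcal T_K(I)$ if $I\supset\bar I_0$.

**Moving a charge across $I_0$.** Fix bounded steps $s$ and $t$ to the left and to the right of $I_0$, respectively. Let $x\in K^*$. Since $W(2\pi x)=1$, the automorphism $\sigma_{xs}$ is trivial on bounded intervals disjoint from $\operatorname{supp}s'$, and likewise for $\sigma_{xt}$. Both preserve every bounded local algebra. We claim that
$$\beta\sigma_{xs}\beta^{-1}=\sigma_{xs},\qquad \beta\sigma_{xt}\beta^{-1}=\sigma_{\zeta xt}. \tag{7.1}$$

For the first identity, write a large bounded interval as a union of two overlapping intervals $I_1,I_2$. Choose $I_1$ to the left of $I_0$, and $I_2\supset\bar I_0$ disjoint from $\operatorname{supp}s'$. Both automorphisms preserve both algebras. On $\mathcal T_K(I_1)$ the automorphism $\beta$ is trivial, and on $\mathcal T_K(I_2)$ the automorphism $\sigma_{xs}$ is trivial. By additivity they commute.

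For the second identity, choose $I_1\supset\bar I_0$ disjoint from $\operatorname{supp}t'$, and $I_2$ to the right of $I_0$. Both sides are trivial on $\mathcal T_K(I_1)$. On $\mathcal T_K(I_2)$ the identity is $g\sigma_{xt}g^{-1}=\sigma_{\zeta xt}$. This proves (7.1).

Now $\sigma_{xt}=\operatorname{Ad}w\circ\sigma_{xs}$, where $w=W(x(t-s))$ lies in $(\mathcal T_K)_{\rm loc}$. Conjugating by $\beta$ gives $\sigma_{\zeta xt}=\operatorname{Ad}\beta(w)\circ\sigma_{xs}$. Therefore
$$\sigma_{(\zeta-1)xt}=\operatorname{Ad}\big(\beta(w)w^*\big).$$
By (2.3), the unitary $\beta(w)w^*$ has charge $(1-\zeta)x$. Hence $(1-\zeta)x\in K$. ∎

**Corollary 7.2.** *If $Q(\mathcal B)\ne\mathbb Z$, then $K$ has rank two and $Q(\mathcal B)=\frac1m\mathbb Z$, where $m\in\{2,3,4,6\}$ divides $n$. If $m=3$, then $K\cong A_2$. If $m=2$, then $K=K_1\oplus K_2$ with each $K_i$ isometric to $\mathbb Z$ or $\sqrt2\,\mathbb Z$.*

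*Proof.* For $\zeta\ne1$, the inclusion $(1-\zeta)K^*\subset K$ makes $K^*$ discrete. So $K$ has rank two and $n\in\{2,3,4,6\}$. The group $Q(\mathcal B)/\mathbb Z$ embeds in $\mu_n$. Also, $\det K=[K^*:K]$ divides $[K^*:(1-\zeta)K^*]=|1-\zeta|^2$.

If $m=3$, then $K\cong\sqrt k\,A_2$ and $3k^2$ divides 3, so $k=1$.

If $m=2$, then $\det K\in\{1,2,4\}$. Reduction of binary forms gives $\mathbb Z^2$ and $\mathbb Z\oplus\sqrt2\,\mathbb Z$ for determinants 1 and 2. For determinant 4 we have $K=2K^*$. Then $K/\sqrt2$ is unimodular, so $K\cong\sqrt2\,\mathbb Z^2$. ∎

Call an admissible net *reduced of level $m$* if $Q(\mathcal B)=\frac1m\mathbb Z$ and $\mathcal B_0\cong\mathcal T(K,m)$ for some $K$.

**Lemma 7.3.** *If $Q(\mathcal B)=\frac1m\mathbb Z$, then the net $\widehat{\mathcal B}$ of Proposition 5.2 is reduced of level $m$.*

*Proof.* Write $(\widehat{\mathcal B})_0\cong\mathcal T(K,n)$. Proposition 5.2(c) and (4.2) give $n\mid m$. Proposition 7.1 gives $m\mid n$. ∎

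**Proposition 7.4.** *No admissible net has $\frac12\in Q(\mathcal B)$.*

*Proof.* Suppose one does. Pass to the fixed points of $e^{4\pi iJ_0}$ and apply Lemma 7.3. We may then assume that $\mathcal B$ is reduced of level 2.

By Corollary 7.2, $\mathcal B_0=\mathcal T(K_1\oplus K_2,2)$. By Lemma 4.2, we may take the involution of $\mathcal T_{K_1\oplus K_2}$ to be a product of involutions of its three graded tensor factors. For $i=1,2$ we choose a local subnet $\mathcal X_i\subset\mathcal V_{K_i}\cap\mathcal B_0$ that contains the stress tensor of $\mathcal V_{K_i}$. We show that, on the vacuum space of $\mathcal B$,
$$\operatorname{spec}\big(16L_0^{\mathcal X_i}\big)\subset\{0,1,4\}+8\mathbb Z. \tag{7.2}$$

The subnets $\mathcal X_1$, $\mathcal X_2$ and the current net of $J$ commute, and they generate a subnet containing $\mathcal Y$. So by (F3),
$$L_0=L_0^{\mathcal X_1}+L_0^{\mathcal X_2}+L_0^J. \tag{7.3}$$
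We use the fact that separable representations of a completely rational net are direct sums of irreducible ones [KLM].

*Case $K_i=\sqrt2\,\mathbb Z$.* Let $\mathcal X_i$ be the fixed-point net of the involution. All involutions in $\operatorname{Aut}\mathcal V_{\sqrt2\mathbb Z}=\mathrm{SO}(3)$ are conjugate, so $\mathcal X_i\cong\mathcal V_{\sqrt8\mathbb Z}$. This net is completely rational, and its sectors have lowest energies $j^2/16$ mod 1, with $j\in\mathbb Z$ [BMT, DX]. This gives (7.2).

*Case $K_i=\mathbb Z$.* The net $\mathcal V_{\mathbb Z}$ consists of two real fermions. Take the involution that fixes the first and negates the second. Let $\mathcal X_i=\mathcal I\vee\mathcal I'$ be generated by their even parts. These are two completely rational $c=\frac12$ Virasoro nets, with lowest energies $0,\frac12,\frac1{16}$.

The whole first fermion net lies in $\mathcal B$. An odd unitary in it anticommutes with $e^{2\pi iL_0}$, and commutes with $\mathcal I'$ and with the other two subnets in (7.3). So it anticommutes with $e^{2\pi iL_0^{\mathcal I}}$, whose spectrum is therefore symmetric under a change of sign. This excludes the value $\frac1{16}$ for $\mathcal I$. Hence $16L_0^{\mathcal X_i}$ has spectrum in $\{0,1\}+8\mathbb Z$, and (7.2) holds.

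On the nonzero eigenspace $J_0=\frac12$, formula (2.1) shows that $16L_0^J$ has spectrum in $2+16\mathbb Z$. The spectrum of $16L_0$ lies in $8\mathbb Z$. So (7.2) and (7.3) require
$$2+a+b\equiv0\pmod 8\qquad\text{for some }a,b\in\{0,1,4\}.$$
There is no solution. ∎

### Proof of the Main Theorem

The net $\mathcal B$ is admissible by Lemma 5.1. By Corollary 7.2 and Proposition 7.4, $Q(\mathcal B)$ is $\mathbb Z$ or $\frac13\mathbb Z$. This proves (1). Theorem 6.1 and Proposition 6.2 give (2).

Suppose $Q(\mathcal B)=\frac13\mathbb Z$. By Proposition 5.2 and Lemma 7.3, $\mathcal B=\widehat{\mathcal B}^{\,C}$ with $\widehat{\mathcal B}$ reduced of level 3. By Corollaries 7.2 and 6.3,
$$(\widehat{\mathcal B})_0\cong\mathcal T(A_2,3)\cong\mathcal D .$$

The Heisenberg subnet of $\mathcal D$ contains $\mathcal Y$, so it is full in $\widehat{\mathcal B}$. By Lemma 3.1(d), $\widehat{\mathcal B}\cong\mathcal V_\Lambda$ for an integral lattice $\Lambda\supset\Lambda_0$, by an isomorphism that is the identity on $\mathcal D$. Lemma 4.3(a) and (b) now give an N=2 isomorphism $\widehat{\mathcal B}\cong\mathcal E$.

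By Lemma 4.3(c), $C$ is a subgroup of the cyclic group of order 6. It does not contain $e^{2\pi iJ_0}$, because $\mathcal B$ has fractional charges. So $C$ has order 1 or 2, and $\mathcal B$ is $\mathcal E$ or $\mathcal E^+$. Lemma 4.3(d) completes the proof of (3). ∎

## 8. Consequences

**Corollary 8.1.** *Every N=2 superconformal net with $c=3$ comes from a strongly graded-local unitary VOSA. Its even subnet is completely rational if and only if the net is $\mathcal E$, $\mathcal E^+$, or $\mathcal T(K,n)$ with $K$ of rank two.*

*Proof.* The first assertion follows from the Main Theorem and (F5).

In the cases listed, the even subnet has finite index in the net of an even lattice of full rank. Such lattice nets are completely rational [DX], and complete rationality passes in both directions through finite index inclusions [Lo].

Suppose $K$ has rank less than two and $n<\infty$. The even subnet has finite index in the even part of $\mathcal T_K$. The latter has a continuum of sectors $\sigma_{xs}$, with $x\in\mathbb C$ orthogonal to $K$, which are distinguished by the spectrum of $p$. A completely rational net has only finitely many sectors [KLM], so neither net is completely rational.

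If $n=\infty$, the even subnet is the fixed-point net of a faithful circle action on a local net. It has infinitely many sectors, one for each character, and so is not completely rational. ∎

The Main Theorem concerns nets. No claim is made about unitary VOSAs that are not known to be strongly graded-local.
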